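\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\HP}{H_{\mathrm{P}}}
\newcommand{\HS}{H_{\mathrm{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
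\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Asymptotic completeness for Pauli Hamiltonians]{Asymptotic completeness for Pauli Hamiltonians with measure-valued magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a planar Pauli operator whose magnetic field is a measure, possibly containing infinitely many Aharonov-Bohm fluxes. If the total variation of the field is finite, we prove that the ordinary wave operators exist and are asymptotically complete. No regularity, smallness or rate of decay is assumed. The proof rests on a gauge invariant limiting absorption estimate. This estimate holds in a larger class of fields, containing $L^{4/3}(\R^2)$, and shows that the positive spectrum is purely absolutely continuous throughout that class. Both exponents are optimal: completeness fails for a field lying in every $L^p$ with $p>1$, and the estimate fails for a field lying in every $L^p$ with $p>4/3$.
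\end{abstract}

\maketitle

\section{Introduction}

In suitable units, a non-relativistic electron confined to a plane and exposed to a perpendicular magnetic field $\mu$ has the formal Hamiltonian
\[
\big(\sigma\cdot(-i\nabla+A)\big)^2,\qquad \operatorname{curl}A=\mu .
\]
We allow $\mu$ to be a measure, so that its atoms describe Aharonov-Bohm (AB) solenoids. The basic question of scattering theory is whether every state is the sum of a bound state and of a state which moves freely at large times.

For $\mu=2\pi\alpha\delta_0$, Borrelli, Correggi and Fermi \cite{BCF} classified the self-adjoint realizations and proved a limiting absorption principle and asymptotic completeness for each of them, leaving embedded eigenvalues undecided. The spinless problem goes back to \cite{Ru83,AT98,DS98}, and finitely many solenoids are treated in \cite{IT01,CF23}. These works build on the explicit solution of the one-flux problem. For a general measure, Erd\H{o}s and Vougalter \cite{EV02} constructed a distinguished Pauli operator and, when the total variation is finite, proved the Aharonov-Casher theorem for its kernel. Our first aim is to determine the rest of its spectral decomposition under the same hypothesis.

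Two general theories are available, and neither covers this situation. The first is gauge invariant but requires decay with respect to a fixed origin. Limiting absorption holds for fields of size $O(|x|^{-1-\delta})$ \cite{IS72}, and ordinary wave operators are complete for regular fields of size $O(|x|^{-3/2-\delta})$ \cite{LT87}. Embedded eigenvalues are excluded in \cite{AHK23,HK24} under form versions of the condition $o(|x|^{-1})$. The second theory uses integrability in place of decay \cite{IJ03,GS04,IS06,KT06}. Its hypotheses concern the vector potential and, as observed in \cite{AHK23} about \cite{KT06}, they force the total flux in the plane to vanish. For $L^p$ resolvent estimates with homogeneous or pointwise decaying vector potentials see \cite{FZZ23,DY25}.

We prove asymptotic completeness for every field of finite total variation (Theorem \ref{thm:AC}). We prove a limiting absorption estimate, and hence absence of singular continuous spectrum, under a weaker condition of $L^{4/3}$ type (Theorem \ref{thm:LAP}). Both exponents are optimal (Theorem \ref{thm:sharp}). Their heuristic origin is the following. A magnetic waveguide of width $W$ needs a field of size $W^{-3}$, and so contributes $W^{1-3p}$ per unit length to the $p$-th power of the $L^p$ norm. An infinite guide which opens more slowly than a free wave packet spreads is affordable when $p>1$. A closed guide, of length $W^3$, becomes cheap when $p>4/3$.

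The main tool is an $L^8$ estimate for the magnetic Helmholtz equation in which only the field appears (Proposition \ref{prop:L8}). We derive it by treating one coordinate as time and using an interaction Morawetz functional in the spirit of \cite{PV09,CGT09,IT23}. The exponent $8$ is familiar from whispering gallery modes \cite{SS07}. To remove smallness assumptions we combine this estimate with Wolff's osculation lemma \cite{Wo92}, following the classical scheme recalled in \cite{KT06}. Completeness is then obtained by Yafaev's method of radiation estimates \cite{Ya98}, with an identification operator of Isozaki-Kitada type \cite{IK85}. Our phase solves the eikonal equation only approximately, but it is controlled by the total variation alone.

\section{Main Results}

\subsection{Self-adjoint realizations}

Let $\mu$ be a real Radon measure on $\R^2$ with $|\mu(\{x\})|<2\pi$ for all $x$. The last condition can always be arranged by a singular gauge transformation \cite[\S2.2]{EV02}. Let $h\in L^1_{\rm loc}$ be a real solution of $\Delta h=\mu$, and let $A=\nabla^\perp h=(-\partial_2h,\partial_1h)$. Then $A\in L^q_{\rm loc}$ for $q<2$ and $e^{\pm h}\in L^2_{\rm loc}$, and different choices of $h$ are gauge equivalent \cite{EV02}. For a spinor $\psi=(\psi_\uparrow,\psi_\downarrow)\in L^2_{\rm loc}$ we put
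\[
\cD_{\rm P}\psi=\big(-2ie^{h}\bar\partial(e^{-h}\psi_\uparrow),\,-2ie^{-h}\partial(e^{h}\psi_\downarrow)\big),\qquad
\cD_{\rm S}\psi=(-i\nabla+A)\psi .
\]
Derivatives are distributional, and for $\cD_{\rm S}$ we require $A\psi\in L^1_{\rm loc}$. The forms $\|\cD_{\rm P}\psi\|^2$ and $\|\cD_{\rm S}\psi\|^2$, on their maximal domains in $L^2(\R^2;\CC^2)$, define operators $\HP$ and $\HS$. The first is the Pauli operator of \cite{EV02}. The second consists of two copies of the magnetic Laplacian. For one solenoid it is the Friedrichs realization of \cite{BCF}.

To include other boundary conditions, let $\cD$ be either $\cD_{\rm P}$ or $\cD_{\rm S}$. We say that $\cH\psi=F$ in an open set $U$ if $\psi,\cD\psi,F\in L^2_{\rm loc}(U)$ and $\jap{\cD\varphi,\cD\psi}=\jap{\varphi,F}$ for every $\varphi$ with compact support in $U$ and $\varphi,\cD\varphi\in L^2$.

\begin{definition}[Realizations]\label{def:real}
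A self-adjoint operator $H$ on $L^2(\R^2;\CC^2)$ is a \emph{realization} with field $\mu$ if
\begin{enumerate}[(a)]
\item there is a finite set $\Sigma$ such that $\cH\psi=H\psi$ in $\R^2\setminus\Sigma$ for all $\psi\in\dom H$;
\item every sequence $\psi_n\in\dom H$ with $\psi_n$ and $H\psi_n$ bounded in $L^2_{\rm loc}(\R^2)$ is precompact in $L^2_{\rm loc}(\R^2)$.
\end{enumerate}
\end{definition}

\begin{proposition}[Examples]\label{prop:examples}
The operators $\HP$ and $\HS$ are realizations, and so are all the Hamiltonians of \cite{BCF}. More generally, (b) follows from (a) if near each point of $\Sigma$ the operator and its domain agree, up to a gauge transformation, with one of the latter.
\end{proposition}

\subsection{Spectral and scattering properties}

When $|\mu|(\R^2)<\infty$ we use the Coulomb gauge
\begin{equation}\label{eq:coulomb}
A(x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,d\mu(y).
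\end{equation}

\begin{theorem}[Asymptotic completeness]\label{thm:AC}
Let $|\mu|(\R^2)<\infty$, and let $H$ be any realization in the gauge \eqref{eq:coulomb}. Then the wave operators
\[
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}e^{it\Delta}
\]
exist, and $\ran\Omega_\pm=\ran\one_{(0,\infty)}(H)$ is the orthogonal complement of the eigenvectors of $H$. In particular, the scattering operator $\Omega_+^*\Omega_-$ is unitary.
\end{theorem}

Let $Q$ run over the half-open unit squares of the integer lattice, and put
\[
\|\mu\|_*=\Big(\sum_Q|\mu|(Q)^{\frac43}\Big)^{\frac34},\qquad
\|f\|_X=\Big(\sum_Q\|f\|_{L^2(Q)}^{\frac87}\Big)^{\frac78},\qquad
\|\psi\|_{X^*}=\Big(\sum_Q\|\psi\|_{L^2(Q)}^{8}\Big)^{\frac18}.
\]
Note that $X\subset L^2\subset X^*$. The norm $\|\mu\|_*$ is finite if $\mu$ is the sum of a finite measure and a function in $L^{4/3}(\R^2)$.

\begin{theorem}[Limiting absorption and spectrum]\label{thm:LAP}
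Let $\|\mu\|_*<\infty$, and let $H$ be any realization. For every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:LAP}
\sup_{\re z\in I,\ \im z\ne0}\big\|(H-z)^{-1}\big\|_{X\to X^*}<\infty .
\end{equation}
The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. Moreover $\sigma_{\rm ess}(H)=\sigma_{\rm ac}(H)=[0,\infty)$ and $\sigma_{\rm sc}(H)=\varnothing$.
\end{theorem}

\begin{remark}[Solenoids and zero modes]
For $\mu=2\pi\sum_j\alpha_j\delta_{y_j}$, Theorem \ref{thm:AC} applies if $\sum_j|\alpha_j|<\infty$, even if the points $y_j$ are dense in the plane. If they are uniformly separated, Theorem \ref{thm:LAP} only needs $\sum_j|\alpha_j|^{4/3}<\infty$. For any finite measure, $\HP$ is unitarily equivalent to $0\oplus(-\Delta)$, where the first summand acts on the space of zero modes studied in \cite{EV02}.
\end{remark}

\subsection{Optimality of the exponents}

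For smooth $A$, with $b=\operatorname{curl}A$, the two basic operators are $\HP=(-i\nabla+A)^2+b\sigma_3$ and $\HS=(-i\nabla+A)^2$, in any smooth gauge.

\begin{theorem}[Counterexamples]\label{thm:sharp}
\mbox{}
\begin{enumerate}[i)]
\item There is a smooth $A$, with $b\in L^p(\R^2)$ for all $p>1$, such that for both $\HP$ and $\HS$ the wave operators exist, but $\ran\Omega_+$ is a proper subspace of the absolutely continuous subspace. No change of gauge restores completeness.
\item There is a smooth $A$, with $b\in L^p(\R^2)$ for all $p>4/3$, such that \eqref{eq:LAP} fails for $\HP$ whenever $1\in I$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
The bound \eqref{eq:LAP} is obtained by compactness and is not quantitative. We do not study the threshold $z=0$, nor the existence of $\Omega_\pm$ for general fields of infinite total variation.
\end{remark}

\section{Proofs}

In \S\ref{sec:smooth} we replace the field by a smooth one, using a local lemma proved in Appendix \ref{app}. The a priori estimates are in \S\ref{sec:L8} and \S\ref{sec:ext}, and a uniqueness theorem is in \S\ref{sec:carleman}. The three main theorems are proved in \S\ref{sec:LAP}, \S\ref{sec:wave} and \S\ref{sec:ex}.

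Throughout, $\|\mu\|_*<\infty$. We write $\jap x=(1+|x|^2)^{1/2}$, $B_r(x)$ for open discs, $\|\cdot\|$ for the $L^2$ norm, and $\|f\|_w^2=\int w|f|^2$ when $w$ is a function. Scalar products are antilinear in the first entry.

\subsection{Reduction to a smooth field}\label{sec:smooth}

Fix a smooth radial probability density $\kappa$ supported in $B_1(0)$, and set
\begin{gather*}
A_0=A*\kappa,\qquad b_0=\mu*\kappa,\qquad \pp=(p_1,p_2)=-i\nabla+A_0,\qquad H_0=\pp^2,\\
m(x)=|\mu|(B_5(x)),\qquad w_0=\jap\cdot^{-3}*|\mu|,\qquad \psi^\#(x)=\|\psi\|_{L^2(B_4(x))}.
\end{gather*}
We use $\|f^\#\|_{8/7}$ and $\|\psi^\#\|_8$ as equivalent norms on $X$ and $X^*$. A weight $w\ge0$ is called \emph{tempered}, with constant $C_0$, if
\[
w\le C_0,\qquad w(x)\le C_0\jap{x-y}^3w(y)\quad\text{for all }x,y.
\]
The weight $w_0$ is tempered and tends to zero at infinity. Moreover,
\[
m+|b_0|+|\nabla b_0|\lesssim w_0,\qquad \|w_0\|_{4/3}+\|w_0\|_\infty\lesssim\|\mu\|_*,
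\]
and all derivatives of $b_0$ are bounded.

\begin{lemma}[Local regularization]\label{lem:local}
For each $\theta>0$ there are $\eps_\theta,C_\theta>0$, independent of $\mu$, and a linear map $\psi\mapsto u$ into smooth functions with the following properties. The value $u(x)$ depends only on $\psi$ in $B_1(x)$. If $m(x)\le\eps_\theta$, $|z|\le3$ and $(\cH-z)\psi=f$ in $B_5(x)$, then at the point $x$
\begin{gather}
|u|+|\pp u|\le C_\theta\psi^\#,\qquad |(H_0-z)u|\le C_\theta\big(w_0\psi^\#+f^\#\big),\label{eq:S1}\\
\|\psi-u\|_{L^2(B_1(x))}\le\theta\big(\psi^\#+f^\#\big),\label{eq:S2}
\end{gather}
and, for all $\varphi\in C_c^\infty(B_1(x))$,
\begin{equation}\label{eq:S3}
\big|\jap{H_0\varphi,\psi}-\jap{\varphi,\cH\psi}\big|\le C_\theta\, w_0\big(\psi^\#+f^\#\big)\sup\big(|\varphi|+|\pp\varphi|+|(\pp\otimes\pp)\varphi|\big).
\end{equation}
\end{lemma}

The next lemma transfers bounds from $u$ back to $\psi$. Unless stated otherwise, $u$ corresponds to the value of $\theta$ fixed in it.

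\begin{lemma}[Return to the singular problem]\label{lem:transfer}
There is a universal $\theta>0$ with the following property. Let $\phi$ be real with $|\nabla\phi|\le1$, let $0\le\chi\in C_c^\infty$, and put $\chi^\flat(x)=\sup_{B_5(x)}|\nabla\chi|$. If the hypotheses of Lemma \ref{lem:local} hold within distance $5$ of $\supp\chi$, then for $q\in\{2,8\}$
\[
\|e^\phi\chi\psi^\#\|_q\lesssim\|e^\phi\chi u\|_q+\|e^\phi\chi^\flat\psi^\#\|_q+\|e^\phi(\chi+\chi^\flat)f^\#\|_q .
\]
Only the values of $\phi$ within distance $5$ of $\supp\chi$ matter.
\end{lemma}

\begin{proof}
Cover $B_4(0)$ by $N_0$ unit discs with centres $y_i\in B_4(0)$. By \eqref{eq:S2},
\[
\psi^\#(x)\le\sum_i\Big(\|u\|_{L^2(B_1(x+y_i))}+\theta\,(\psi^\#+f^\#)(x+y_i)\Big),\qquad x\in\supp\chi .
\]
For $|x-y|\le5$ we have $(e^\phi\chi)(x)\le e^5\big(e^\phi(\chi+5\chi^\flat)\big)(y)$. Multiply by $e^\phi\chi$, take $L^q$ norms and use $|u|\lesssim\psi^\#$ in the term containing $\chi^\flat$. With $\theta=(2N_0e^5)^{-1}$, the term $\|e^\phi\chi\psi^\#\|_q$ on the right can be absorbed.
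\end{proof}

We shall also use the standard magnetic virial identity. For real smooth $\phi$ let $\cA=2\nabla\phi\cdot\pp-i\Delta\phi$, which is symmetric. Since $[p_1,p_2]=-ib_0$, integration by parts gives
\begin{equation}\label{eq:virial}
2\im\jap{\cA v,H_0v}=4\int\nabla^2\phi(\pp v,\pp v)-\int\Delta^2\phi\,|v|^2+O\Big(\int|b_0||\nabla\phi||v||\pp v|\Big)
\end{equation}
for smooth $v$, if $v$ or $\phi$ has compact support.

\subsection{A gauge invariant \texorpdfstring{$L^8$}{L8} estimate}\label{sec:L8}

Functions in this subsection are scalar, and the results apply to spinors componentwise. Fix a real $\omega\in C_c^\infty(\R)$ with $\omega(q)=\sqrt{1-q^2}$ for $|q|\le0.95$. In the next lemma points of the plane are written $(x,t)$, and $D=-i\partial_x$.

\begin{lemma}[Bilinear estimate]\label{lem:bilinear}
Let $w>0$ be tempered. Let $V$ be real and smooth, with polynomially bounded derivatives and $|\partial_xV|\le C_0w$. Let $v$ be a Schwartz function whose Fourier transform in $x$ is supported in $[-0.9,0.9]$, and suppose that
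\[
\big(-i\partial_t+V\mp\omega(D)\big)v=G=G_1+G_2 .
\]
Then, with $\cE=\|v\|_w^2+\|G_1\|_{1/w}^2$,
\[
\|v\|_8^8\lesssim\big(\cE+\|G_2\|\|v\|\big)^3\big(\cE+\|G_2\|\|Dv\|\big).
\]
\end{lemma}

\begin{proof}
We take the upper sign, the other case being identical. Since $V$ and $\omega$ are real,
\[
M:=\sup_t\int|v|^2dx\le2\iint|G||v|\lesssim\cE+\|G_2\|\|v\| .
\]
On the line, $\rho=|v|^2$ satisfies $\|\rho\|_\infty^3\lesssim\|\rho\|_1\|\rho'\|_2^2$, hence $\int\rho^4\lesssim\|\rho\|_1^2\|\rho'\|_2^2$. It therefore suffices to prove
\begin{equation}\label{eq:inter}
\iint\big|\partial_x|v|^2\big|^2\lesssim M\big(\cE+\|G_2\|\|Dv\|\big).
\end{equation}

For functions $f_j(x)=\int e^{iqx}\hat f_j(q)\,dq$ on the line, define
\begin{align*}
\Lambda(f_1,\dots,f_4)&=\frac12\iint\sgn(y-x)\Big[(Df_1\,\bar f_2)(x)\,(f_3\bar f_4)(y)-(f_1\bar f_2)(x)\,(f_3\,\overline{Df_4})(y)\Big]dx\,dy\\
&=2\pi\ \mathrm{p.v.}\!\int_{q_1-q_2+q_3-q_4=0}\frac{q_1-q_4}{i(q_1-q_2)}\,\hat f_1(q_1)\overline{\hat f_2(q_2)}\hat f_3(q_3)\overline{\hat f_4(q_4)} .
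\end{align*}
On this hyperplane,
\[
\omega(q_1)-\omega(q_2)+\omega(q_3)-\omega(q_4)=(q_1-q_2)(q_1-q_4)\,S(q),
\]
where $S(q)=\int_0^1\!\int_0^1\omega''\big(q_1+r(q_2-q_1)+r'(q_4-q_1)\big)dr\,dr'$. If moreover all $|q_j|\le0.9$, then $S\le-1$. Extend $1/S$ from that compact set to a function in $C_c^\infty(\R^4)$, and write the extension as $\int n(s)e^{i(s_1q_1-s_2q_2+s_3q_3-s_4q_4)}ds$ with $n$ Schwartz. Put
\[
\mathcal I(t)=\int_{\R^4}n(s)\,\Lambda(v_1,v_2,v_3,v_4)\,ds,\qquad v_j(x)=v(x+s_j,t).
\]
Then $\mathcal I(t)\to0$ as $t\to\pm\infty$. We differentiate, using $\partial_tv=i\omega(D)v-iVv+iG$. Until the last line, norms are taken at fixed $t$. The frequency localization gives $\|Dv\|\le\|v\|$ and $\|Dv\|_w\lesssim\|v\|_w$.

The term $i\omega(D)v$ produces the symbol $(q_1-q_4)^2$. Its contribution to $\mathcal I'$ is exactly $\int|\partial_x|v|^2|^2dx$.

The term $-iVv$ replaces $v_1\bar v_2$ by $-i(V_1-V_2)v_1\bar v_2$, where $V_j=V(\cdot+s_j,t)$. It replaces $Dv_1\,\bar v_2$ by $-i(V_1-V_2)Dv_1\,\bar v_2-(\partial_xV_1)v_1\bar v_2$, and acts similarly on the second pair. Since $|V_j-V_k|+|\partial_xV_j|\lesssim\jap s^4w$, its contribution is $O(M\|v\|_w^2)$.

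In the terms containing $G$ we integrate by parts whenever $D$ falls on $G$. The derivative moves either to the other factor of the same pair or to the sign function. In the second case we use $\|v\|_\infty^2\le\|v\|\|Dv\|$. All these terms are thus bounded by expressions
\[
\|G\,Dv\|_1\|v\|^2+\|Gv\|_1\|v\|\|Dv\|,
\]
with translated factors. Translations cost powers of $\jap s$ in the weighted norms. Hence the contribution is $O\big(M\|G_1\|_{1/w}\|v\|_w+M\|G_2\|\|Dv\|\big)$. Integration in $t$ gives \eqref{eq:inter}.
\end{proof}

\begin{proposition}[$L^8$ estimate]\label{prop:L8}
Let $w>0$ be tempered with constant $C_0$, and assume $|b_0|+|\nabla b_0|\le C_0w$ and $C_0^{-1}\le k\le C_0$. Let $u\in C_c^\infty$ satisfy $(H_0-k^2)u=g_1+g_2$. For every unit vector $e$ and all $\tau,\beta\in(0,1]$,
\[
\beta^{3/4}\|u\|_8^2\lesssim\cR:=\|u\|_w^2+\|\pp u\|_w^2+\|g_1\|_{1/w}^2+\tau^{-1}\|g_2\|^2+\tau\|e\cdot\pp u\|^2+\tau\beta^2\|u\|^2,
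\]
with a constant depending only on $C_0$. In particular, taking $g_2=0$, $\beta=1$ and $\tau\to0$,
\begin{equation}\label{eq:iso}
\|u\|_8^2\lesssim\|u\|_w^2+\|\pp u\|_w^2+\|(H_0-k^2)u\|_{1/w}^2 .
\end{equation}
\end{proposition}

\begin{proof}
After a dilation and a rotation, $k=1$ and $e=e_1$. We use the two axial gauges, in which one component of $A_0$ vanishes. In them $A_0$ has polynomially bounded derivatives, and the passage from one to the other preserves Schwartz functions.

The operator $e^{isp_1}$ is a translation by $se_1$ followed by a phase, and
\[
e^{isp_1}p_2e^{-isp_1}=p_2+\int_0^sb_0(x+re_1)\,dr .
\]
The last term and its gradient are $O(\jap s^4w)$. The same holds with the indices exchanged, up to a sign. By Fourier inversion, for $\chi\in C_c^\infty(\R)$ the operators $\chi(p_j)$ are bounded in $\|\cdot\|_w$, $\|\cdot\|_{1/w}$ and $\|\cdot\|_8$, and
\begin{equation}\label{eq:comm}
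\begin{gathered}
\|[p_l,\chi(p_j)]f\|_{1/w}+\|[\chi(p_1),\chi(p_2)]f\|_{1/w}\lesssim\|f\|_w,\\
\|[H_0,\chi(p_j)]f\|_{1/w}\lesssim\|f\|_w+\|\pp f\|_w .
\end{gathered}
\end{equation}
We shall also use $\|f\|_w\lesssim\|f\|\lesssim\|f\|_{1/w}$ and
\begin{equation}\label{eq:ell}
\|\pp f\|^2=\|f\|^2+\jap{f,(H_0-1)f}.
\end{equation}
Note that $\|(H_0-1)u\|^2\lesssim\cR$. Fix a real $\chi$ supported in $[-0.9,0.9]$ and equal to $1$ on $[-0.8,0.8]$.

\emph{Step 1.} We show that $\beta^{3/4}\|\chi(p_1)u\|_8^2\lesssim\cR$, for any Schwartz $u$. Choose the gauge in which $p_1=D$ and $p_2=-i\partial_t+V$, so that $\partial_xV=b_0$. The functions
\[
v_\pm=\chi(D)\big(\omega(D)u\pm p_2u\big)
\]
satisfy
\[
(p_2\mp\omega(D))v_\pm=\pm\chi(D)(g_1+g_2)+[p_2,(\chi\omega)(D)]u\pm[p_2,\chi(D)]p_2u .
\]
By \eqref{eq:comm}, Lemma \ref{lem:bilinear} applies with $\cE\lesssim\cR$ and $G_2=\pm\chi(D)g_2$, so that $\|G_2\|^2\lesssim\tau\cR$. By \eqref{eq:ell}, $\|v_\pm\|^2\lesssim\cR/(\tau\beta^2)$.

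Next, $f=D\chi(D)u$ satisfies $\|f\|^2\lesssim\cR/\tau$ and $\|(H_0-1)f\|^2\lesssim\cR$. Thus $\|p_2f\|^2\lesssim\cR/\tau$ by \eqref{eq:ell}, and $\|Dv_\pm\|^2\lesssim\cR/\tau$ by \eqref{eq:comm}. The lemma yields $\|v_\pm\|_8^8\lesssim\beta^{-3}\cR^4$. The claim follows, since $v_++v_-=2\omega(D)\chi(D)u$ and $\omega>0$ on $\supp\chi$.

\emph{Step 2.} The function $u'=(1-\chi(p_1))u$ satisfies $\|u'\|^2\lesssim\|p_1u\|^2\le\cR/\tau$. By \eqref{eq:comm} and \eqref{eq:ell}, the quantity $\cR$ formed with $u'$, $e=e_2$ and $\beta=1$ is bounded by a multiple of the original one. Step 1, with the coordinates exchanged, gives $\|\chi(p_2)u'\|_8^2\lesssim\cR$.

\emph{Step 3.} Let $u''=(1-\chi(p_2))u'$ and $P_j=\one_{[-0.8,0.8]}(p_j)$. Then $P_2u''=0$. By \eqref{eq:comm}, $\|P_1u''\|^2+\|(H_0-1)u''\|^2\lesssim\cR$. Therefore
\[
1.28\,\|u''\|^2-C\cR\le\|\pp u''\|^2\le\|u''\|^2+C\cR^{1/2}\|u''\| .
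\]
Hence $\|u''\|^2+\|\pp u''\|^2\lesssim\cR$. The diamagnetic and Sobolev inequalities give $\|u''\|_8^2\lesssim\cR$.
\end{proof}

\subsection{Estimates near infinity}\label{sec:ext}

For a given $\psi$ put
\[
Y(R)=\sup_{L\ge R}\frac1L\int_{L<|x|<2L}|\psi|^2,\qquad Y(\infty)=\lim_{R\to\infty}Y(R).
\]

\begin{lemma}[Exterior bounds]\label{lem:ext}
There is $R_0=R_0(\mu)$ such that the following holds, with constants independent of $R\ge R_0$. Let $z=E+i\eps$ with $E\in[\frac12,2]$ and $|\eps|\le1$. If $(\cH-z)\psi=f$ in $\{|x|>R\}$ and $Y(R)<\infty$, then
\begin{align}
\|\psi^\#\|_{L^8(|x|>4R)}^2&\lesssim Y(R)+\|f\|_X^2+|\eps|\|\psi\|^2,\label{eq:E1}\\
Y(16R)&\lesssim\|w_0\|_{L^{4/3}(|x|>R)}\|\psi^\#\|_{L^8(|x|>R)}^2+R^{-2}Y(R)+Y(\infty)\nonumber\\
&\qquad+\|f\|_X\big(\|f\|_X+\|\psi\|_{X^*}\big)+|\eps|\|\psi\|^2.\label{eq:E2}
\end{align}
Terms with a factor $\eps=0$ or $\|f\|_X=0$ are omitted.
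\end{lemma}

\begin{proof}
Let $\chi_0$ be a smooth cutoff equal to $0$ on $B_2(0)$ and to $1$ outside $B_4(0)$. For $L\ge2R$ put $\chi=\chi_0(x/R)(1-\chi_0(x/L))$. Define
\[
w_r=r^{-1}\jap{x/r}^{-3}\quad(r=R,L),\qquad w_f=\big(\jap\cdot^{-3}*f^\#/\|f\|_X\big)^{6/7},
\]
with $w_f=0$ if $f=0$. These weights are tempered with a universal constant, and $\|w_f\|_{4/3}\lesssim1$. Since $f^\#\lesssim\jap\cdot^{-3}*f^\#$, we have $\int(f^\#)^2/w_f\lesssim\|f\|_X^2$. Dyadic summation gives $\int_{|x|>2R}(w_R+w_L)(\psi^\#)^2\lesssim Y(R)$. By \eqref{eq:S1},
\[
|(H_0-E)\chi u|\lesssim\chi\big((w_0+|\eps|)\psi^\#+f^\#\big)+\one_{|x|\ge2R}(w_R+w_L)\psi^\# .
\]
Apply \eqref{eq:iso} to $\chi u$ with $w=w_0+|\eps|+w_R+w_L+\delta w_f$, $0<\delta<1$. Together with Lemma \ref{lem:transfer} and H\"older's inequality, this gives
\[
\|\chi\psi^\#\|_8^2\lesssim\big(\|w_0\|_{L^{4/3}(|x|>R)}+\delta\big)\|\chi\psi^\#\|_8^2+Y(R)+\delta^{-1}\|f\|_X^2+|\eps|\|\psi\|^2 .
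\]
Fix $\delta$ small and $R_0$ large, absorb the first term, and let $L\to\infty$. This proves \eqref{eq:E1}.

For \eqref{eq:E2} we use a Morawetz multiplier, as in \cite{PV99}. Let $\Phi$ be smooth, radial and convex, with $\Phi=0$ for $|x|\le\frac18$, $\nabla^2\Phi>0$ for $\frac14\le|x|\le4$, and $|\nabla\Phi|=1$ for $|x|\ge8$. For $L\ge16R$ apply \eqref{eq:virial} to $u$ with $\phi=L\Phi(x/L)(1-\chi_0(x/L'))$. On the left side $H_0$ may be replaced by $H_0-E$. The negative part of $\nabla^2\phi$ is $O(1/L')$ and is supported where $|x|\sim L'$. Letting $L'\to\infty$, we find
\[
\frac1L\int_{L/4<|x|<4L}|\pp u|^2\lesssim Y(\infty)+\int_{|x|>2R}\Big(\big(w_0+|\eps|+|x|^{-3}\big)(\psi^\#)^2+f^\#\psi^\#\Big).
\]
Now let $\chi$ be a cutoff at scale $L$, supported in this annulus and equal to $1$ for $L/2\le|x|\le3L$. The identity
\[
E\int\chi^2|u|^2=\int\chi^2|\pp u|^2-\frac12\int\Delta(\chi^2)|u|^2-\re\jap{\chi^2u,(H_0-z)u}
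\]
gives the same bound for $L^{-1}\|\chi u\|^2$. Lemma \ref{lem:transfer} with $q=2$ and H\"older's inequality finish the proof.
\end{proof}

\subsection{A Carleman inequality and uniqueness}\label{sec:carleman}

We use the following case of \cite[Lemma 1]{Wo92}.

\begin{lemma}[Wolff]\label{lem:wolff}
Let $\sigma\ne0$ be a finite positive measure on $\R^2$ with compact support, put $d\sigma_k=e^{k\cdot x}d\sigma$, and let $\mathcal B$ be a convex body. There are points $k_j\in\mathcal B$ and pairwise disjoint convex bodies $E_j$ such that
\[
\sum_j|E_j|^{-1}\ge C_W^{-1}|\mathcal B|,\qquad
\sigma_{k_j}\big(\R^2\setminus(1+T)E_j\big)\le\tfrac12e^{-T/C_W}\sigma_{k_j}(\R^2)\quad\text{for all }T\ge0 .
\]
Here $C_W$ is universal, and $E_j$ is dilated about its barycentre.
\end{lemma}

We write $\Phi_{\perp\perp}$ for the value of the Hessian of $\Phi$ on a unit vector orthogonal to $\nabla\Phi$.

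\begin{proposition}[Carleman inequality]\label{prop:carleman}
Let $\Omega$ be a bounded open annulus centred at $0$ and $K\subset\Omega$ a compact set. Let $\Phi\in C^\infty(\overline\Omega)$ be real with $0<|\nabla\Phi|\le\frac12$ on $\overline\Omega$, and let $c,\delta,M>0$. There are $t_0,\eps_0,C>0$ with the following property. Suppose that $R>0$, $t\ge t_0$, $\|\mu\|_*\le M$, $\|\one_{R\Omega}\mu\|_*\le\eps_0$ and
\begin{equation}\label{eq:PC}
R^2\Phi_{\perp\perp}+t^2|\nabla\Phi|^2\Delta\Phi\ge c\,(R^2+t^2)\qquad\text{in }\Omega .
\end{equation}
If $\cH\psi=\psi$ in $R\Omega$, then
\[
\|e^{t\Phi(x/R)}\psi\|_{L^2(RK)}\le Ce^{\delta t}\,\|e^{t\Phi(x/R)}\psi\|_{L^2(R(\Omega\setminus K))}.
\]
\end{proposition}

\begin{proof}
Implicit constants depend on $\Omega,K,\Phi,c,\delta,M$. The numbers $t_0$ and $\eps_0$ are chosen last.

\emph{Step 1: the weights.} If $t>R$, we enlarge the plane by the factor $t/R$. Since $\ell^1\subset\ell^{4/3}$, this increases the norms $\|\cdot\|_*$ by at most a universal factor. We may thus assume that $\tau:=t/R\le1$, that $\cH\psi=\lambda\psi$ with $\lambda>0$ and $\max(\lambda,\tau)=1$, and that $\lambda\Phi_{\perp\perp}+\tau^2|\nabla\Phi|^2\Delta\Phi\ge c$. In particular $R\ge t_0$. Put
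\[
\phi_\xi(x)=t\Phi(x/R)+\xi\cdot x,\qquad|\xi|\le2\gamma\tau .
\]
We fix $\gamma\in(0,1)$ so small that, on $R\Omega$,
\[
|\xi\cdot x|\le\frac{\delta t}2,\qquad\tau\lesssim|\nabla\phi_\xi|\le\tau,\qquad\lambda(\phi_\xi)_{\perp\perp}+|\nabla\phi_\xi|^2\Delta\phi_\xi\ge\frac{c\tau}{2R}.
\]
Let $\chi=\chi_0(x/R)$, where $0\le\chi_0\in C_c^\infty(\Omega)$ equals $1$ near $K$. Splitting $\mu$ into its parts inside and outside $R\Omega$, we get
\begin{equation}\label{eq:small}
\|w_0\|_{L^{4/3}(\supp\chi)}\lesssim\eps_0+t_0^{-1}.
\end{equation}
Lemmas \ref{lem:local} and \ref{lem:transfer} apply near $\supp\chi$. Define
\[
\cF(\xi)=\int e^{2\phi_\xi}w_0\,\chi^2(\psi^\#)^2,\qquad\cG(\xi)=\frac1R\int_{R(\Omega\setminus K)}e^{2\phi_\xi}|\psi|^2 .
\]

\emph{Step 2: the commutator estimate.} Fix $\xi$ and write $\phi=\phi_\xi$, $v=e^\phi\chi u$, $\sV=|v|+|\pp v|$ and $W=\lambda+|\nabla\phi|^2\sim1$. Then
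\[
(H_0-W+i\cA)v=G=G_1+G_2,\qquad G_1=e^\phi\chi(H_0-\lambda)u,\qquad G_2=e^\phi[H_0,\chi]u .
\]
By \eqref{eq:S1}, with the term $G_1$ absent if $\mu=0$,
\begin{equation}\label{eq:data}
\|\sV\|_{w_0}^2+\|G_1\|_{1/w_0}^2+R\|G_2\|^2\lesssim\cF+\cG .
\end{equation}
Pairing the equation with $v$ gives
\begin{equation}\label{eq:energy}
\|\pp v\|^2=\int W|v|^2+\re\jap{v,G}.
\end{equation}
Pairing it with $\cA v$ and using \eqref{eq:virial} gives
\[
\|\cA v\|^2+2\int\nabla^2\phi(\pp v,\pp v)+2\int\nabla^2\phi(\nabla\phi,\nabla\phi)|v|^2\lesssim\tau\int(|G|+w_0\sV)\sV+\frac\tau{R^3}\|v\|^2 .
\]
Pointwise, $\nabla^2\phi(\pp v,\pp v)=\phi_{\perp\perp}|\pp v|^2+O(R^{-1}|\nabla\phi\cdot\pp v|\sV)$ and $|\nabla\phi\cdot\pp v|\lesssim|\cA v|+\tau R^{-1}|v|$. Pairing the equation with $\phi_{\perp\perp}v$ shows that
\[
\int\phi_{\perp\perp}|\pp v|^2=\int\phi_{\perp\perp}W|v|^2+O\Big(\frac\tau R\int(|G|+|\cA v|)|v|+\frac\tau{R^2}\|\sV\|^2\Big).
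\]
Moreover, $\phi_{\perp\perp}W+\nabla^2\phi(\nabla\phi,\nabla\phi)=\lambda\phi_{\perp\perp}+|\nabla\phi|^2\Delta\phi\gtrsim\tau/R$. With \eqref{eq:energy}, we obtain
\[
\|\cA v\|^2+\frac\tau R\|\sV\|^2\lesssim\tau\int(|G|+w_0\sV)\sV+\frac1R\|\cA v\|\|\sV\|+\frac\tau{R^2}\|\sV\|^2 .
\]
Since $R^{-2}=t^{-1}\tau/R$, the last two terms can be absorbed if $t_0$ is large. By \eqref{eq:data} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:C1}
\tau^{-1}\|\cA v\|^2+\tau^{-1}\|\nabla\phi\cdot\pp v\|^2+R^{-1}\|\sV\|^2+\int|G|\sV\lesssim\cF(\xi)+\cG(\xi).
\end{equation}

If $\cF(\xi)\le\cG(\xi)$ for one value of $\xi$, then \eqref{eq:C1} and Lemma \ref{lem:transfer} with $q=2$ prove the proposition. We therefore assume that $\cG(\xi)<\cF(\xi)$ for all $|\xi|\le2\gamma\tau$, and derive a contradiction.

\emph{Step 3: osculation.} Write $\cF(\xi)=\int e^{2\xi\cdot x}d\sigma^0$, and let $\zeta$ be the uniform probability density on $B_{1/\tau}(0)$. Apply Lemma \ref{lem:wolff} to $\sigma=\sigma^0*\zeta$ and $\mathcal B=\{|k|\le2\gamma\tau\}$. Put $\xi_j=k_j/2$ and $\vartheta_j=\one_{E_j}*\zeta$. The factor $e^{2\xi\cdot x}$ changes by a bounded ratio over distances $1/\tau$. Hence $\sigma_{2\xi}(\R^2)\sim\cF(\xi)$, and
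\begin{equation}\label{eq:osc}
\sum_j\vartheta_j\le1,\qquad\sum_j\frac1{\tau^2|E_j|}\gtrsim1,\qquad\cF(\xi_j)\lesssim\int\vartheta_j\,e^{2\xi_j\cdot x}d\sigma^0 .
\end{equation}

Fix $j$. The body $E_j$ lies in a rectangle with sides $l_1\ge l_2$ and $l_1l_2\lesssim|E_j|$. The last bound in \eqref{eq:osc} forces $\sup\vartheta_j\gtrsim1$, so $l_2\gtrsim1/\tau$. Let $x_j$ be the barycentre of $E_j$. Choose $\eta_1,\eta_2$ parallel to the respective sides, with $|\eta_i|=c'/l_i$. For a small constant $c'$ we have $|\eta_i|\le\gamma\tau$, and $|2\eta_i\cdot(x-x_j)|\le1/(2C_W)$ on $E_j$. The exponential bound in Lemma \ref{lem:wolff} then gives
\begin{equation}\label{eq:flat}
e^{-2s\eta_i\cdot x_j}\,\cF(\xi_j+s\eta_i)\lesssim\cF(\xi_j),\qquad|s|\le1 .
\end{equation}

\emph{Step 4: an improved $L^2$ bound.} From now on $\phi$, $v$ and $\cF$ refer to $\xi=\xi_j$. Let $\eta=\eta_i$ and $\phi^s=\phi+s\eta\cdot(x-x_j)$. The function
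\[
Z(s)=e^{-\phi^s}\nabla\phi^s\cdot\pp\big(e^{\phi^s}\chi u\big)=\nabla\phi^s\cdot\pp(\chi u)-i|\nabla\phi^s|^2\chi u
\]
is a quadratic polynomial in $s$. By \eqref{eq:C1} and \eqref{eq:flat}, $\|e^{\phi^s}Z(s)\|^2\lesssim\tau\cF$ for $|s|\le1$.

On the half-plane $\eta\cdot(x-x_j)\ge0$ we express $Z'(0)$ through the values at $s=0,\frac12,1$, for which $\phi\le\phi^s$. On the other half-plane we use $s=0,-\frac12,-1$. This gives
\[
\|\eta\cdot\pp v-i(\eta\cdot\nabla\phi)v\|^2=\|e^\phi Z'(0)\|^2\lesssim\tau\cF .
\]
After integration by parts, the cross term on the left has modulus $|\int\nabla^2\phi(\eta,\eta)|v|^2|$, which is $O(\tau\cF)$ by \eqref{eq:C1}. Hence $\|\eta_i\cdot\pp v\|^2\lesssim\tau\cF$ for $i=1,2$, and so $\|\pp v\|^2\lesssim\tau l_1^2\cF$. Put
\[
\beta=\min\big\{1,\max\{t^{-1/2},(\tau l_1)^{-1}\}\big\}.
\]
By \eqref{eq:energy}, \eqref{eq:C1} and $\tau l_2\gtrsim1$,
\begin{equation}\label{eq:mass}
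\tau\beta^2\|\sV\|^2\lesssim\cF,\qquad\beta\gtrsim(\tau^2|E_j|)^{-1}.
\end{equation}

\emph{Step 5: conclusion.} Take a smooth partition of unity $\{\chi_\iota\}$ at scale $\beta R\ge1$, with bounded overlap. For each piece that meets $\supp\chi$, choose a point of the intersection. Let $k_\iota^2$ and $e_\iota$ be the values of $W$ and $\nabla\phi/|\nabla\phi|$ at that point. On the piece these two functions vary by $O(\tau^2\beta)$ and $O(\beta)$. Also $|\nabla\chi_\iota|+|\Delta\chi_\iota|\lesssim(\beta R)^{-1}\le\tau\beta$, because $\beta^2\ge1/t$. Thus, on $\supp\chi_\iota$,
\begin{gather*}
\big|(H_0-k_\iota^2)(\chi_\iota v)-\chi_\iota G_1\big|\lesssim|G_2|+|\cA v|+\tau\beta\sV,\\
|e_\iota\cdot\pp(\chi_\iota v)|\lesssim\tau^{-1}|\nabla\phi\cdot\pp v|+\beta\sV .
\end{gather*}
Apply Proposition \ref{prop:L8} to $\chi_\iota v$, with $w=w_0$ and $g_1=\chi_\iota G_1$. Summing, and using \eqref{eq:data}, \eqref{eq:C1}, \eqref{eq:mass} and $\tau^{-1}\le R$, we get
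\[
\|v\|_8^2\lesssim\sum_\iota\|\chi_\iota v\|_8^2\lesssim\beta^{-3/4}\cF .
\]
Since $\|e^\phi\chi^\flat\psi^\#\|_8^2\lesssim\cG$, Lemma \ref{lem:transfer} gives the same bound for $\|e^\phi\chi\psi^\#\|_8^2$. By \eqref{eq:osc} and H\"older's inequality,
\[
\cF\lesssim\|\vartheta_jw_0\|_{L^{4/3}(\supp\chi)}\,\beta^{-3/4}\cF .
\]
As $0<\cF<\infty$ and $\vartheta_j\le1$, it follows that $\int_{\supp\chi}\vartheta_jw_0^{4/3}\gtrsim\beta\gtrsim(\tau^2|E_j|)^{-1}$. Summation over $j$ yields $\int_{\supp\chi}w_0^{4/3}\gtrsim1$. This contradicts \eqref{eq:small} if $\eps_0$ is small and $t_0$ is large.
\end{proof}

\begin{proposition}[Rellich-type uniqueness]\label{prop:rellich}
Let $\Sigma$ be finite. If $\cH\psi=\psi$ in $\R^2\setminus\Sigma$ and $Y(\infty)=0$, then $\psi=0$.
\end{proposition}

\begin{proof}
Combining \eqref{eq:E2} at radius $4R$ with \eqref{eq:E1}, we get $Y(64R)\le o(1)Y(R)$ as $R\to\infty$. Hence $N(R):=\|\psi\|_{L^2(|x|>R)}$ decays faster than every power of $R$.

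Next we show that $\psi$ has bounded support. Apply Proposition \ref{prop:carleman} with $\Omega=\{1<|x|<4+\delta\}$, $K=\{1+\delta\le|x|\le4\}$, $R$ large, and $\Phi$ radial and increasing. Let
\[
a>\frac{\Phi(4)-\Phi(2)}{\Phi(2)-\Phi(1)},\qquad s=t\big(\Phi(2)-\Phi(1+\delta)-\delta\big).
\]
If $\delta$ is small, then for all $t\ge t_0$ satisfying \eqref{eq:PC} we obtain
\[
N(2R)\le C\big(e^{-s}N(R)+e^{as}N(4R)\big).
\]
Suppose that $N$ never vanishes, and put $d_j=\log\big(N(2^j)/N(2^{j+1})\big)\ge0$ for large $j$. Choose $R=2^j$ and $s=d_j+s_0$, with $s_0$ a large constant. Whenever this choice satisfies \eqref{eq:PC}, it gives $d_{j+1}\le ad_j+C'$.

For $\Phi=|x|^{1/2}$, condition \eqref{eq:PC} holds for all $t$, and we may take $a=\frac32$. So $d_j=o(2^j)$. For $\Phi=-1/(2|x|)$, condition \eqref{eq:PC} holds when $t/R$ is small, which is now the case for large $j$, and we may take $a=\frac34$. So $d_j$ is bounded. This contradicts the rapid decay of $N$.

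Finally, take $\Omega=\{\frac12<|x|<5\}$, $K=\{1\le|x|\le4\}$, $\Phi=1/(8|x|)$ and $\delta=\frac1{64}$. Since $\Delta\Phi>0$, \eqref{eq:PC} holds with a fixed $c$ whenever $t/R$ is large. Let $\eps_0$ be the corresponding constant, with $M$ bounding the norms of all translates of $\mu$. Suppose that $B_{5R}(y)$ has positive distance from $\Sigma$, that $|\mu|(B_{5R}(y))\le\eps_0$, and that $\psi=0$ in $B_R(y)$. Letting $t\to\infty$ in Proposition \ref{prop:carleman} shows that $\psi=0$ in $B_{2R}(y)$.

Add to $\Sigma$ the finitely many atoms of $|\mu|$ of mass at least $\eps_0/2$. If $\psi\ne0$, then by connectedness $\supp\psi$ has a boundary point $x_0\notin\Sigma$. Take $y\notin\supp\psi$ close to $x_0$ and $R=\operatorname{dist}(y,\supp\psi)$. The previous paragraph gives a contradiction.
\end{proof}

\subsection{Spectral properties}\label{sec:LAP}

\begin{proof}[Proof of \eqref{eq:LAP}]
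The bound is trivial for $|\im z|\ge1$. If it fails, there are $z_n=E_n+i\eps_n$ with $E_n\in I$, $0<|\eps_n|\le1$, and $\psi_n\in\dom H$ such that
\[
\|\psi_n\|_{X^*}=1,\qquad f_n:=(H-z_n)\psi_n\to0\quad\text{in }X .
\]
Passing to a subsequence and dilating, we may assume $E_n\to1$. Self-adjointness gives $|\eps_n|\|\psi_n\|^2\le|\jap{\psi_n,f_n}|\to0$. Since $\|\psi_n\|\gtrsim1$, also $\eps_n\to0$.

Let $Y_n$ correspond to $\psi_n$. Then $Y_n(\infty)=0$ and $Y_n(R)\le Y_n(16R)+C_R$. By \eqref{eq:E2}, $\sup_nY_n(R_1)<\infty$ for a large fixed $R_1$. A second application of \eqref{eq:E2} gives
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}Y_n(R)=0 .
\end{equation}
By \eqref{eq:E1}, there is $R$ such that $\|\psi_n^\#\|_{L^8(|x|>4R)}\le\frac12$ for large $n$. By Definition \ref{def:real}(b), a subsequence therefore converges in $L^2_{\rm loc}$ to some $\psi\ne0$. By \eqref{eq:cacc} and the remark following it, $\cH\psi=\psi$ in $\R^2\setminus\Sigma$. By \eqref{eq:tight}, $Y(\infty)=0$. This contradicts Proposition \ref{prop:rellich}.
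\end{proof}

Since $X$ is dense in $L^2$, the spectrum in $(0,\infty)$ is purely absolutely continuous \cite[Thm.~XIII.20]{RS}. If $w\in L^{4/3}$ is tempered, then $w^{1/2}$ maps $L^2$ to $X$ and $X^*$ to $L^2$, with norms $O(\|w\|_{4/3}^{1/2})$. Kato's smoothness theorem \cite[Thms.~XIII.25 and XIII.30]{RS} gives
\begin{equation}\label{eq:kato}
\int_\R\|e^{-itH}\one_I(H)\psi\|_w^2\,dt\le C_I\|w\|_{4/3}\|\psi\|^2 .
\end{equation}
These facts apply also to $H_0$, which is a realization with field $b_0$, and to $-\Delta$.

We shall use a standard observation twice. Let $H_1,H_2$ have compact resolvent difference and purely absolutely continuous positive spectrum. Suppose that $\one_I(H_1)e^{itH_1}e^{-itH_2}\one_I(H_2)$ converges strongly for every compact interval $I\subset(0,\infty)$. Then $e^{itH_1}e^{-itH_2}\one_{(0,\infty)}(H_2)$ converges strongly. Indeed, $g(H_1)-g(H_2)$ is compact for $g\in C_c(0,\infty)$, and absolutely continuous states tend weakly to zero.

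\begin{proposition}[Comparison with the smooth field]\label{prop:compare}
The resolvent difference of $H$ and $H_0$ is compact. The strong limits of $e^{itH}e^{-itH_0}\one_{(0,\infty)}(H_0)$ and of $e^{itH_0}e^{-itH}\one_{(0,\infty)}(H)$ exist as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
Let $P=\one_{[0,E]}(H_0)$, $\varphi\in\ran P$, $\psi\in\dom H$ and $w=w_0+\jap x^{-3}$. Decompose $\varphi$ by a partition of unity at unit scale. Apply \eqref{eq:S3} to the distant pieces, and the Cauchy-Schwarz inequality to the finitely many others. By elliptic regularity in a local gauge, the supremum in \eqref{eq:S3} is uniformly bounded by $C\sum_{j\le2}(H_0^j\varphi)^\#$. Hence
\begin{equation}\label{eq:formdiff}
\big|\jap{H_0\varphi,\psi}-\jap{\varphi,H\psi}\big|\lesssim\sum_{j=0}^2\|H_0^j\varphi\|_w\,\big(\|\psi\|_w+\|H\psi\|_w\big).
\end{equation}

Let $\mathcal K=(H-i)^{-1}-(H_0-i)^{-1}$. By \eqref{eq:formdiff}, $\|\mathcal K^*Pg\|\lesssim\sum_j\|H_0^j(H_0+i)^{-1}Pg\|_w$. Since $w^{1/2}P$ is compact, so is $P\mathcal K$.

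Now let $\psi=(H-i)^{-1}f$ with $\|f\|\le1$. Given any $\theta>0$, take the corresponding $u$ from Lemma \ref{lem:local}. Let $\chi$ be a smooth cutoff which vanishes on a sufficiently large disc and equals $1$ near infinity, and write
\[
\psi=(1-\chi)\psi+\chi(\psi-u)+\chi u .
\]
The first term ranges over a precompact set. The second is $O(\theta)$ by \eqref{eq:S2}. The third is bounded in the form norm of $H_0$ by \eqref{eq:S1}. Hence $\|(1-P)(H-i)^{-1}\|\to0$ as $E\to\infty$, and $\mathcal K$ is compact.

Finally, \eqref{eq:formdiff} bounds the time derivative of the matrix elements of $\one_I(H)e^{itH}e^{-itH_0}\one_I(H_0)$. By \eqref{eq:kato} and the Cauchy-Schwarz inequality, this family and its adjoint are strongly Cauchy. The observation above completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LAP}]
Only the last sentence remains to be proved. Since $b_0\to0$ at infinity, $\sigma_{\rm ess}(H_0)=[0,\infty)$ \cite[Thm.~6.1]{CFKS}. By Proposition \ref{prop:compare} the same holds for $H$. Thus the spectrum of $H$ in $(-\infty,0]$ is countable, while on $(0,\infty)$ it is purely absolutely continuous.
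\end{proof}

\subsection{Wave operators}\label{sec:wave}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
By Theorem \ref{thm:LAP}, Proposition \ref{prop:compare} and the chain rule, it suffices to treat $H=H_0$. Write $D=-i\nabla$ and
\[
r_y=\jap{x-y},\qquad n_y=\frac{x-y}{r_y},\qquad e_y=n_y^\perp,\qquad\varrho(x)=\int r_y^{-2}\,d|\mu|(y).
\]
The weight $\varrho$ is tempered, lies in $L^{4/3}$ and tends to zero at infinity. By Newton's theorem and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:A0}
A_0=\frac1{2\pi}\int\frac{e_y}{r_y}\,d\mu(y)+O(\varrho),\qquad|A_0|^2+\Big(\int\frac{d|\mu|(y)}{r_y}\Big)^2\lesssim\varrho .
\end{equation}
In particular, $H_0$ and $-\Delta$ have compact resolvent difference.

\emph{Step 1: a radiation estimate.} Define
\[
[\varphi]_y=\|r_y^{-1/2}\,e_y\cdot\pp\varphi\|+\|(\varrho^{1/2}+r_y^{-1})\varphi\|,
\]
and let $[\varphi]_y^0$ be the same expression with $D$ in place of $\pp$. We claim that, for compact $I\subset(0,\infty)$,
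\begin{equation}\label{eq:rad}
\sup_y\int_\R\Big(\big[e^{-itH_0}\one_I(H_0)\varphi\big]_y^2+\big(\big[e^{it\Delta}\one_I(-\Delta)\varphi\big]_y^0\big)^2\Big)dt\lesssim\|\varphi\|^2 .
\end{equation}
The terms without derivatives are covered by \eqref{eq:kato}. For the others, use \eqref{eq:virial} with $\phi=r_y$, which extends to $\dom H_0$ by density. We have $\nabla^2r_y\ge r_y^{-1}e_y\otimes e_y$. Since $|\nabla w_0|\lesssim w_0$, we also have $\|\pp\varphi\|_{w_0}\lesssim\|\varphi\|_{w_0}+\|H_0\varphi\|_{w_0}$. So $\varphi_t=e^{-itH_0}\one_I(H_0)\varphi$ satisfies
\[
\frac d{dt}\jap{\varphi_t,\cA\varphi_t}\ge4\|r_y^{-1/2}e_y\cdot\pp\varphi_t\|^2-C\int(w_0+r_y^{-3})\big(|\varphi_t|^2+|H_0\varphi_t|^2\big).
\]
The operator $\cA\one_I(H_0)$ is bounded uniformly in $y$. Integration in $t$ and \eqref{eq:kato} prove the claim for $H_0$. The free case is identical.

\emph{Step 2: the identification.} For a unit vector $\nu$ put
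\[
\Theta(x,\nu)=\frac1{2\pi}\int(\nu\cdot n_y)(\nu\cdot e_y)\,d\mu(y).
\]
Since $(\nu\cdot n_y)^2+(\nu\cdot e_y)^2=1-r_y^{-2}$, we have
\[
\nu\cdot\nabla\big[(\nu\cdot n_y)(\nu\cdot e_y)\big]=\frac{\nu\cdot e_y}{r_y}\big(1-2(\nu\cdot n_y)^2\big)=-\frac{\nu\cdot e_y}{r_y}+\frac{2(\nu\cdot e_y)^3}{r_y}+\frac{2\,\nu\cdot e_y}{r_y^3}.
\]
Say that $c(x,\nu)$ has \emph{size} $w$ if each of its derivatives in $\nu$, including the zeroth, is $O(w(x))$. Then $\Theta$, $\nabla\Theta$ and $\Delta\Theta$ have sizes $1$, $\varrho^{1/2}$ and $\varrho$. By \eqref{eq:A0},
\begin{equation}\label{eq:eikonal}
\nu\cdot(A_0+\nabla\Theta)=\frac1\pi\int\frac{(\nu\cdot e_y)^3}{r_y}\,d\mu(y)+\text{a term of size }\varrho .
\end{equation}

Regard $\nu$ as a complex number. A function of size $w$ has a Fourier series $\sum_lc_l(x)\nu^l$ with $|c_l|\le C_N\jap l^{-N}w$ for all $N$. The operator with symbol $c(x,\xi/|\xi|)$ is then $\sum_lc_lU_l$, where $U_l$ is the unitary Fourier multiplier with symbol $(\xi/|\xi|)^l$. From now on $c_l$ denotes the coefficients of $e^{i\Theta}$, so that also $|\nabla c_l|\le C_N\jap l^{-N}\varrho^{1/2}$. For real $g\in C_c^\infty(0,\infty)$ put
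\[
J=\sum_lc_l\,U_l\,g(-\Delta).
\]
Since $\operatorname{div}A_0=0$, the operator $T=H_0J+J\Delta$ has symbol
\[
e^{i\Theta}\Big(2\xi\cdot(A_0+\nabla\Theta)+|A_0+\nabla\Theta|^2-i\Delta\Theta\Big)g(|\xi|^2).
\]
By \eqref{eq:eikonal}, up to terms of size $\varrho$,
\[
T=\frac2\pi\sum_l\int d\mu(y)\,\frac{c_l}{r_y}\sum_{i,j,k}e_{y,i}\,e_{y,j}\,e_{y,k}\,D_iD_jD_k|D|^{-2}U_l\,g(-\Delta).
\]
In $\jap{\varphi,Tf}$ we move $D_i$ onto $\varphi$ and write $D_i\varphi=p_i\varphi-A_{0,i}\varphi$. The main term pairs $r_y^{-1/2}e_y\cdot\pp\varphi$ with $r_y^{-1/2}e_y\cdot D$ applied to a Fourier multiplier of $f$. All other terms have coefficients $O(r_y^{-2}+r_y^{-1}\varrho^{1/2})$. Therefore
\[
|\jap{\varphi,Tf}|\lesssim\sum_l\jap l^{-2}\sum_{\mathsf M}\int[\varphi]_y\,[\mathsf MU_lf]_y^0\,d|\mu|(y),
\]
where $\mathsf M$ runs over finitely many Fourier multipliers with symbols in $C_c^\infty(\R^2\setminus\{0\})$. By \eqref{eq:rad}, the Cauchy-Schwarz inequality in $t$, and dominated convergence in $l$ and $y$, the operators
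\begin{equation}\label{eq:family}
\one_I(H_0)\,e^{itH_0}Je^{it\Delta}
\end{equation}
and their adjoints converge strongly as $t\to\pm\infty$.

\emph{Step 3: existence.} The function $e^{i\Theta}-1$ is the product of $\Theta$ and a function of size $1$. Hence, with multipliers $\mathsf M$ of the same kind,
\[
\|(J-g(-\Delta))f\|\lesssim\sum_l\jap l^{-2}\sum_{\mathsf M}\int\|e_y\cdot D\,\mathsf MU_lf\|\,d|\mu|(y).
\]
The angular momentum $(x-y)^\perp\cdot D$ commutes with $\Delta$. For Schwartz $f$, local decay of the free evolution thus gives
\[
e_y\cdot D\,e^{it\Delta}f=r_y^{-1}e^{it\Delta}\big((x-y)^\perp\cdot D\big)f\to0 .
\]
By dominated convergence and density, $(J-g(-\Delta))e^{it\Delta}\to0$ strongly. So $J$ may be replaced by $g(-\Delta)$ in \eqref{eq:family}. By the observation preceding Proposition \ref{prop:compare}, the operators $\Omega_\pm$ exist.

\emph{Step 4: completeness.} The range of $\Omega_\pm$ reduces $H_0$ and lies in $\ran\one_{(0,\infty)}(H_0)$. It suffices to show that every $\varphi\in\ran\one_I(H_0)$ orthogonal to it vanishes. Choose $g=1$ on $I$, and put $\varphi_t=e^{-itH_0}\varphi$. By Step 2, $e^{-it\Delta}J^*\varphi_t$ converges in norm. By Step 3, its weak limit is $g(-\Delta)\Omega_\pm^*\varphi=0$. Hence $\|J^*\varphi_t\|\to0$.

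On the other hand, $\nabla c_l\to0$ at infinity. So the commutator of $c_l$ or $\bar c_l$ with a convolution by a Schwartz function is compact. Modulo compact operators,
\[
JJ^*\equiv\sum_{l,l'}c_l\,\bar c_{l'}\,U_{l-l'}\,g(-\Delta)^2=g(-\Delta)^2\equiv g(H_0)^2,
\]
where the equality expresses $|e^{i\Theta}|=1$. Since $\varphi_t\rightharpoonup0$, we get $\|J^*\varphi_t\|\to\|\varphi\|$. Thus $\varphi=0$.
\end{proof}

\subsection{Counterexamples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{i)} We adapt to magnetic fields the mechanism of Yafaev's example \cite{Ya79}. Fix $U\in C_c^\infty(-1,1)$ with $U\le0$ and $U\not\equiv0$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,10]$ and to $1$ on $[11,\infty)$. Put
\[
W=\frac{\sqrt{x_1}}{\log x_1},\qquad a=\zeta(x_1)\,W^{-2}U(x_2/W),\qquad A=(a,0).
\]
The field $b=-\partial_2a$ is $O(W^{-3})$ and is supported in $|x_2|\le W$. Hence $\int|b|^p\lesssim\int_{10}^\infty W^{1-3p}dx_1<\infty$ for $p>1$. Let $H$ be $\HP$ or $\HS$. If $\hat f\in C_c^\infty$ vanishes near the axis $\xi_2=0$, then $e^{it\Delta}f$ and its gradient decay rapidly on $\supp a$. By Cook's method, $\Omega_\pm$ exist.

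For $k\in[1,2]$ let $\varphi_k>0$ be the normalized ground state of $-\partial_y^2+2kU(y)$, with eigenvalue $e(k)<0$. It depends smoothly on $k$ and decays exponentially. Take $0\ne c\in C_c^\infty(1,2)$ and put
\[
F(k,x)=c(k)\,W^{-1/2}\varphi_k(x_2/W)\exp\Big(\frac{ikW'x_2^2}{2W}-\frac{ie(k)\log^3x_1}{6k}\Big).
\]
Direct differentiation gives
\[
2ik\,\partial_1F+\partial_2^2F-2kaF=-k^2WW''\,(x_2/W)^2F,\qquad x_1\ge11 .
\]
For large $t$, let $\Psi_t$ be the spin-up spinor with component $t^{-1/2}e^{ix_1^2/4t}F(x_1/2t,x)$. Its norm is a positive constant, and $x_1\sim t$ on its support. The operator $i\partial_t+\partial_1^2$ acts on the amplitude $F$ as $2ik\partial_1+(\partial_1+\partial_k/2t)^2$. Each application of $\partial_1+\partial_k/2t$ produces a factor $O(t^{-1}\log^3t)$ in $L^2(dx_2)$. Moreover,
\[
WW''=O(t^{-1}\log^{-2}t),\qquad a=O(t^{-1}\log^2t),\qquad\nabla a=O(t^{-3/2}\log^3t).
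\]
Consequently $\|(i\partial_t-H)\Psi_t\|\lesssim t^{-1}\log^{-2}t$, which is integrable. So $\psi=\lim_{t\to\infty}e^{itH}\Psi_t$ exists and is not zero.

Since $\Psi_t\rightharpoonup0$, the vector $\psi$ is orthogonal to all eigenvectors. By Theorem \ref{thm:LAP} it lies in the absolutely continuous subspace. Finally,
\[
\|\one_{|x_2|>\sqrt t}\,e^{-itH}\psi\|\to0,\qquad\|\one_{|x_2|\le\sqrt t}\,e^{it\Delta}f\|\to0\quad\text{for every }f\in L^2 .
\]
Hence $\psi\perp\ran\Omega_+$. The first property is gauge invariant, so the conclusion holds in every gauge in which $\Omega_+$ exists.

\emph{ii)} In polar coordinates, let $A$ have only an angular component $A_\vartheta(r)$. Let $R$ be an integer and $a=A_\vartheta+(R+\frac12)/r$. The spinor $r^{-1/2}\big(Fe^{iR\vartheta},\,iGe^{i(R+1)\vartheta}\big)$ solves $\sigma\cdot(-i\nabla+A)\psi=\psi$ if
\[
F'=aF-G,\qquad G'=F-aG .
\]
For any real function $s(r)$, these equations hold with
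\[
a=\cosh s+\tfrac12s',\qquad F=e^{s/2}P,\qquad G=e^{-s/2}P,\qquad P=\exp\int_R^r\sinh s .
\]
Take $y=R^{-1/3}(r-R)$ and $s=-R^{-1/3}y$. Then $P\le e^{-y^2/2}$, and $P\sim1$ for $|y|\le1$. For $|y|\le2\log R$, the resulting potential satisfies $A_\vartheta=O(R^{-2/3}\log^2R)$ and $A_\vartheta'=O(R^{-1}\log R)$.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and multiply $A_\vartheta$ by $\chi(y/\log R)$. The field is then $O(R^{-1}\log R)$ on a ring of area $O(R^{4/3}\log R)$, and zero elsewhere. Sum these potentials over $R=2^j$ with $j$ large. The rings are disjoint, and $b\in L^p$ for all $p>4/3$.

Let $\psi_R$ be the spinor above multiplied by $\chi(2y/\log R)$. Then $\|\psi_R\|_{X^*}\gtrsim R^{-1/2}$, whereas $\|(\HP-1)\psi_R\|_X$ decays faster than every power of $R$. But \eqref{eq:LAP} with $z\to1$ would imply $\|\psi_R\|_{X^*}\lesssim\|(\HP-1)\psi_R\|_X$.
\end{proof}

\appendix

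\section{Local regularity}\label{app}

If $\cH\psi=F$, testing with $\chi^2\psi$ gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|\cD\psi\|_{L^2(B_r)}\le C_{r,r'}\big(\|\psi\|_{L^2(B_{r'})}+\|F\|_{L^2(B_{r'})}\big),\qquad r<r'.
\end{equation}
If $\psi_n\to\psi$ in $L^2_{\rm loc}$ and $\cD\psi_n$ is bounded in $L^2_{\rm loc}$, then $\cD\psi_n\rightharpoonup\cD\psi$ locally. For $\cD_{\rm P}$ this follows from $e^{\pm h}\in L^2_{\rm loc}$. For $\cD_{\rm S}$, the diamagnetic inequality $|\nabla|\psi||\le|\cD_{\rm S}\psi|$ shows that $\psi_n$ is bounded in every $L^q_{\rm loc}$, $q<\infty$, so that $A\psi_n\to A\psi$ in $L^1_{\rm loc}$.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\kappa_\delta=\delta^{-2}\kappa(\cdot/\delta)$ with $\delta\le1$, and define
\[
u(x)=\int\kappa_\delta(x-y)\exp\Big(i\int_{[x,y]}A_0\Big)\psi(y)\,dy,
\]
where $[x,y]$ is the oriented segment. All the assertions are gauge covariant. Take $x=0$, and write $B_r=B_r(0)$, $m=m(0)$, $F=z\psi+f$ and $M=\psi^\#(0)+f^\#(0)$. We treat one spin component at a time.

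Subtracting a harmonic function from $h$ amounts to the same gauge transformation for $A$ and $A_0$. We may therefore assume that on $B_5$
\[
h=h_+-h_-,\qquad h_\pm(x)=\frac1{2\pi}\int_{B_5}\log\frac{|x-y|}{10}\,d\mu_\pm(y)\le0,
\]
where $\mu_\pm$ are the positive and negative parts of $\mu$. Then $A_0=O(m)$ in $C^2(B_3)$, and $h_\pm=O(m)$ in $W^{1,3/2}(B_5)$. For $m>0$, Jensen's inequality gives $\int_{B_5}e^{(|h_+|+|h_-|)/m}\lesssim1$. Hence, for small $m$,
\begin{equation}\label{eq:exp}
\|e^{\pm h}-1\|_{L^6(B_5)}+\|e^{h_++h_-}-1\|_{L^6(B_5)}\lesssim m .
\end{equation}
We claim that
\begin{gather}
\big|\jap{-\Delta\varphi,\psi}-\jap{\varphi,F}\big|\lesssim mM\|\varphi\|_{C^2}\quad\text{for }\varphi\in C_c^\infty(B_1),\label{eq:L1}\\
\|\psi-\kappa_\delta*\psi\|_{L^2(B_1)}\lesssim(\delta^{2/3}+m)M .\label{eq:L2}
\end{gather}
These bounds imply the lemma. Indeed, $u-\kappa_\delta*\psi=O_\delta(m\psi^\#(0))$ in $C^2(B_1)$. So \eqref{eq:L1} gives \eqref{eq:S3} and, with $\varphi=\kappa_\delta$, also \eqref{eq:S1}. The bound \eqref{eq:S2} follows from \eqref{eq:L2} by choosing first $\delta$ and then $\eps_\theta$ small.

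\emph{The case $\cD_{\rm P}$.} We consider spin up, the other component being symmetric. Let $G=-2ie^h\bar\partial(e^{-h}\psi)$. By \eqref{eq:cacc}, $G=O(M)$ in $L^2(B_3)$. The equation tested with $e^h\varphi$, and the definition of $G$, give respectively
\[
\jap{-2i\bar\partial\varphi,e^hG}=\jap{\varphi,e^hF},\qquad\jap{-2i\bar\partial\varphi,e^{-h}G}=\jap{-\Delta\varphi,e^{-h}\psi}.
\]
With \eqref{eq:exp}, these prove \eqref{eq:L1}.

The function $\tilde\psi=e^{-h}\psi$ and its derivative $\bar\partial\tilde\psi$ are $O(M)$ in $L^{3/2}(B_3)$. By ellipticity, $\tilde\psi=O(M)$ in $W^{1,3/2}(B_2)$. This space embeds in $L^6$ and in $H^{2/3}$. By \eqref{eq:exp}, $\|\psi-\tilde\psi\|_{L^2(B_2)}\lesssim mM$, and \eqref{eq:L2} follows.

\emph{The case $\cD_{\rm S}$.} Write $\nabla_A=\nabla+iA$. Test the equation with $\varphi\psi(|\psi|^2+\eps)^{-1/2}$, $\varphi\ge0$, and let $\eps\to0$. This gives Kato's inequality $-\Delta|\psi|\le|F|$. Hence $\psi=O(M)$ in $L^\infty(B_2)$. By \eqref{eq:cacc}, $\psi=O(M)$ in $W^{1,3/2}(B_2)$, which proves \eqref{eq:L2}.

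For \eqref{eq:L1} we use the test function $Z\varphi$, where $Z=e^{h_++h_-}\le1$, and normalize $\|\varphi\|_{C^2}=1$. Let $A^s$ and $Z^s$ be formed with $h_\pm^s=h_\pm*\kappa_s$, for $0<s\le1$. Take $0\le\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Since $h_\pm^s$ are subharmonic,
\[
\int_{B_1}e^{h_\pm^s}\big(|\nabla h_\pm^s|^2+\Delta h_\pm^s\big)\le\int\chi\,\Delta e^{h_\pm^s}=\int\Delta\chi\,\big(e^{h_\pm^s}-1\big)\lesssim m .
\]
Thus $G^s=\nabla_{A^s}(Z^s\varphi)$ is bounded in $L^2$. As $s\to0$ it converges in $L^1$, hence weakly in $L^2$, to $\nabla_A(Z\varphi)$. So $Z\varphi$ is an admissible test function. The same bound shows that $\nabla_{A^s}\cdot G^s=\Delta\varphi+O(m)$ in $L^1$. Moreover $\|G^s\|_\infty\lesssim1/s$, and $\|A-A^s\|_{L^1(B_1)}\lesssim ms$ by Newton's theorem. Therefore
\[
\jap{Z\varphi,F}=\lim_{s\to0}\Big(-\jap{\nabla_{A^s}\cdot G^s,\psi}+\jap{G^s,i(A-A^s)\psi}\Big)=\jap{-\Delta\varphi,\psi}+O(mM).
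\]
Together with \eqref{eq:exp}, this proves \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Both forms are closed by the remark after \eqref{eq:cacc}. They are densely defined: their domains contain, respectively, the spinors $(e^h\varphi_1,e^{-h}\varphi_2)$ with $\varphi_j\in C_c^\infty$, and the functions $Z\varphi$ above, whose finite energy does not require $m$ to be small. Property (a) then holds for $\HP$ and $\HS$ with $\Sigma=\varnothing$. It holds for the operators of \cite{BCF} with $\Sigma=\{0\}$.

We check (b) near a point $x_0\notin\Sigma$, where $\cD\psi_n$ is bounded by \eqref{eq:cacc}. For $\cD_{\rm S}$ the sequence is locally bounded in $W^{1,3/2}$, which suffices. For $\cD_{\rm P}$ write $\mu(\{x_0\})=2\pi\alpha$ and $e^h=|x-x_0|^\alpha e^{h'}$. By Jensen's inequality, for any given $q<\infty$ we have $e^{\pm h'}\in L^q$ on a small disc around $x_0$. Since $|\alpha|<1$, on such a disc $e^h\in L^{q_1}$ and $e^{-h}\in L^{q_2}$, for some finite exponents with $1/q_1+1/q_2<1/2$. Then $e^{-h}\psi_{n,\uparrow}$ is locally bounded in $W^{1,r}$, where $1/r=1/2+1/q_2$. So it is locally precompact in $L^q$ for every $q<q_2$. By H\"older's inequality, $\psi_{n,\uparrow}$ is precompact in $L^2$ near $x_0$. The other component is symmetric.

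Near a point of $\Sigma$, multiply $\psi_n$ by a cutoff equal to $1$ around that point. The resulting sequence has fixed compact support and is bounded in the graph norm of one of the Hamiltonians of \cite{BCF}. By the Krein formula proved there, the resolvent of this Hamiltonian differs from the Friedrichs resolvent by an operator of finite rank. Precompactness therefore follows from the case of $\HS$.
\end{proof}

\end{document}
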